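\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dini}{\mathrm{Dini}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hele-Shaw regularity via Hadamard's formula]{A short proof of regularity for two-phase Hele-Shaw graphs via Hadamard's formula}
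\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abedin and Schwab proved that the two-phase Hele-Shaw operator on $C^{1,\dini}$ graphs is a min-max of integro-differential operators of order one, and that solutions which stay in this class are $C^{1,\gamma}$ in space and time. We give a short proof of both theorems from textbook facts about harmonic functions. Hadamard's formula supplies the linear operators, an infinitesimal rotation bounds their drift, and one application of the maximum principle gives the H\"older estimate. One-phase problems are included.
\end{abstract}

\keywords{Hele-Shaw, free boundaries, integro-differential operators, Hadamard's formula, Dini domains}
\subjclass[2020]{35R35, 35R09, 35B65, 76D27}

\maketitle

\section{Introduction}

The aim of this paper is to prove, by a direct and self-contained argument, the two main theorems of Abedin and Schwab \cite{AS}. One describes the integro-differential structure of a Hele-Shaw flow whose free boundary is a graph over $\R^n$, $n\ge2$. The other says that this flow improves $C^{1,\dini}$ graphs to $C^{1,\gamma}$.

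Write points of $\R^{n+1}$ as $X=(x,z)$, and fix a constant symmetric positive definite matrix $A_2$. For $f:\R^n\to(0,L)$ with graph $\Gamma_f$, let $U_f$ be the bounded solution of
\begin{equation}\label{eq:bulk}
\begin{cases}
\Delta U_f=0 &\text{in } D_f=\{0<z<f(x)\},\\
\tr(A_2D^2U_f)=0 &\text{in } \{f(x)<z<L\},\\
U_f=1,\ 0,\ -1 &\text{on } \{z=0\},\ \Gamma_f,\ \{z=L\},\ \text{respectively}.
\end{cases}
\end{equation}
With $\nu$ the unit normal at $X=(x,f(x))$ that points into $D_f$, set
\[
I^\pm(f,x)=\pm\lim_{s\downarrow0}\frac{U_f(X\pm s\nu)}{s},\qquad
H(f,x)=G\big(I^+(f,x),I^-(f,x)\big)\sqrt{1+|\nabla f(x)|^2}.
\]
The balance law $G$ is Lipschitz, and for some $0<\lambda\le\Lambda$,
\begin{equation}\label{eq:G}
\lambda\le\partial_aG(a,b)\le\Lambda,\qquad 0\le-\partial_bG(a,b)\le\Lambda .
\end{equation}
This covers both the two-phase laws of \cite{AS} and one-phase laws $G=G(a)$. The graph moves with normal velocity $G(I^+,I^-)$ when
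\begin{equation}\label{eq:flow}
\partial_tf(x,t)=H(f(\cdot,t),x)\quad\text{in }\R^n\times(0,T].
\end{equation}
Given a modulus of continuity $\rho$ with $\int_0^1\rho(s)\,\frac{ds}s<\infty$, we work in the convex set
\[
\cK=\cK(\delta,L,m,\rho)=\big\{f\in C^1:\ \delta<f<L-\delta,\ |\nabla f|\le m,\ |\nabla f(x)-\nabla f(y)|\le\rho(|x-y|)\big\},
\]
and we use the notation
\[
\delta_yf(x)=f(x+y)-f(x)-\one_{B_\delta}(y)\,\nabla f(x)\cdot y .
\]
A constant is \emph{universal} if it depends only on $\delta,L,m,\rho$ and the fixed data $n,A_2,G$.

The first result is \cite[Theorem 1.1]{AS}. The radii $r_0$ and $R_0$ of that statement can both be taken equal to $\delta$.

\begin{theorem}\label{thm:structure}
Let $G$ satisfy \eqref{eq:G}.
\begin{enumerate}[(i)]
\item There are $a^{ij},c^{ij}\in\R$, $b^{ij}\in\R^n$ and Borel functions $K^{ij}$ such that, for all $f\in\cK$ and $x\in\R^n$,
\[
H(f,x)=\min_i\max_j\Big(a^{ij}+c^{ij}f(x)+b^{ij}\cdot\nabla f(x)+\int_{\R^n}\delta_yf(x)K^{ij}(y)\,dy\Big).
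\]
\item For a universal $C$ and all $i,j$, we have $-C\le c^{ij}\le0$,
\[
\frac{\one_{B_\delta}(y)}{C|y|^{n+1}}\le K^{ij}(y)\le\frac{C}{|y|^{n+1}}\quad(y\neq0),
\qquad
\sup_{0<r<\delta}\Big|b^{ij}-\int_{B_\delta\setminus B_r}yK^{ij}(y)\,dy\Big|\le C.
\]
\end{enumerate}
\end{theorem}

The second result is \cite[Theorem 1.2]{AS}.

\begin{theorem}\label{thm:regularity}
There are universal $C>0$ and $\gamma\in(0,1)$ such that every solution of \eqref{eq:flow} with $f(\cdot,t)\in\cK$ for all $t\in[0,T]$ satisfies
\[
\|f\|_{C^{1,\gamma}(\R^n\times[T/2,T])}\le\frac{C(1+T)}{T^\gamma}\,\|f(\cdot,0)\|_{C^{0,1}} .
\]
Thus, for positive times, the free boundary is a $C^{1,\gamma}$ hypersurface in space-time.
\end{theorem}

\begin{rem}
As in \cite{AS}, solutions are classical. We use only that $f$ is continuous on $\R^n\times[0,T]$, is differentiable in $t$, and satisfies \eqref{eq:flow} at each point. Section \ref{sec:viscosity} shows that viscosity solutions with values in $\cK$ have these properties.
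\end{rem}

The proof in \cite{AS} first shows that $H$ is Lipschitz. It then approximates $H$ by finite rank maps built from Whitney extensions, applies the representation theory of \cite{GS}, and carries the kernel and drift bounds through the approximation. Regularity follows from the Krylov--Safonov estimate of \cite{CD}. None of these steps is needed here. We differentiate the quotient $U_f(0,f(0)-s)/s$ with respect to $f$, keeping $s>0$ fixed. The derivative is an ordinary Poisson integral, and its kernel and drift can be estimated directly, uniformly in $s$. This gives the identity
\[
H(f,x)-H(g,x)=\ell(f-g,x)
\]
for a linear operator $\ell$ with the bounds of Theorem \ref{thm:structure}(ii). Both theorems follow from it.

\section{Historical Background and Related Results}

\subsection{Hele-Shaw type problems}
For one phase, Choi, Jerison and Kim \cite{CJK1,CJK2} proved regularization from Lipschitz data of small slope. Chang-Lara and Guillen \cite{CG} obtained $C^{1,\gamma}$ estimates for flat free boundaries through a nonlocal blow-up limit, and Zhang \cite{Zh} recently proved $C^1$ regularity in the presence of a source and a drift. For the related problem with gravity see \cite{AK,DGN}. Chang-Lara, Guillen and Schwab \cite{CGS} reduced the two-phase flow of graphs to \eqref{eq:flow} and found a min-max formula with general L\'evy measures. The work closest to ours is \cite{AS}, which contains the only earlier proof of Theorems \ref{thm:structure} and \ref{thm:regularity} that we know of.

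\subsection{Variation of the domain}
The derivative of a harmonic function with respect to its domain goes back to Hadamard \cite{Had}. Its version for the Dirichlet-to-Neumann map is a standard tool for water waves \cite{Lan}, and a Poisson integral formula for the time derivative of the Hele-Shaw pressure appears in \cite{CJK1}. Rotations are used in \cite{CGS,AS} to compare graphs with different tangent planes, and they underlie the drift bound in \cite{AS}. Lemma \ref{lem:drift} is an infinitesimal form of that idea. The step from a mean value property to a min-max formula is the one used in \cite{GS,CGS,AS}.

\subsection{Parabolic integro-differential equations}
H\"older estimates for equations of order one with drift are due to Silvestre \cite{Sil11} and, for the nonsymmetric kernels that arise here, to Chang-Lara and D\'avila \cite{CD}. We need only an easy special case, for pointwise solutions in the whole space, and we prove it by doubling variables. This is the method of Ishii and Lions \cite{IL}, adapted to nonlocal equations in \cite{BCI}. It is close to the modulus of continuity method of \cite{KNV}, which Cameron \cite{Cam} applied to the Muskat problem. The gain from jumps into a fixed set, and the choice of a small exponent to control the tails, are familiar from \cite{BL,Sil06}.

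\section{Notation and Assumptions}

\begin{itemize}
\item $C$ denotes a universal constant, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.
\item $B_r(x)$ is a ball in $\R^n$, and $B_r=B_r(0)$.
\item \emph{Smooth} means that the function and all its derivatives are bounded.
\item $\eta\geq0$ is a mollifier supported in $B_1$, and $f_\ep=f*\eta_\ep$. The set $\cK$ is preserved by mollification, by translation, and by $f\mapsto L-f$.
\item $X_\rho$ is the space of bounded $C^1$ functions whose gradient is bounded and has a multiple of $\rho$ as a modulus.
\item $\cA=\tr(AD^2)$, where $A$ is a constant symmetric positive definite matrix, and \emph{harmonic} refers to $\cA$. In Sections \ref{sec:green} and \ref{sec:I} and in the Appendix, $U_f$ is the bounded harmonic function in $D_f$ that equals $1$ on $\{z=0\}$ and $0$ on $\Gamma_f$. Constants there may depend on $A$, which will be the identity or a reflection of $A_2$.
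\item $Z(x,s)=(x,f(x)-s)$ is the point at depth $s$ below $\Gamma_f$, and $N(x)=(\nabla f(x),-1)$.
\item $\cC_r(x)=\{Z(y,s):|y-x|<r,\ 0<s<r\}$. Its \emph{top} is the part of $\Gamma_f$ over $B_r(x)$.
\end{itemize}

The elliptic theory we assume is standard (see \cite{GT}): the maximum principle, including its form for bounded functions on subdomains of a slab, the interior Harnack inequality, Liouville's theorem, and, for smooth $f$ only, Schauder theory and the Poisson representation in $D_f$.

\section{Preliminary Results on Green's Functions and Parabolic Equations}

\subsection{Boundary behavior of harmonic functions}\label{sec:green}
The next two lemmas are classical in substance \cite{Wid,GW}. Both follow from one pair of barriers, and complete proofs are in the Appendix.

\begin{lemma}\label{lem:boundary}
Let $f\in\cK$. Then $U_f(x,z)\asymp f(x)-z$ in $D_f$. Moreover, for $0<s\le r\le\delta$:
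\begin{enumerate}[(i)]
\item if $u$ is bounded and harmonic in $\cC_r(x)$, vanishes continuously on its top, and $s<r$, then $|u(Z(x,s))|\le C\frac sr\sup|u|$;
\item if $2r\le\delta$, and $u\ge0$ is harmonic in $\cC_{2r}(x)$, then $u(Z(x,s))\ge C^{-1}\frac sr\,u(Z(x,r))$.
\end{enumerate}
\end{lemma}

For smooth $f\in\cK$ and $0<s<\delta/4$, let $\omega_s$ be the harmonic measure of $D_f$ with pole $Z(0,s)$. On $\Gamma_f$, parametrized by $y\in\R^n$, write $d\omega_s=P_s(y)\,dy$.

\begin{lemma}\label{lem:poisson}
We have $P_s(y)\le Cs|y|^{-n-1}$ for all $y\ne0$, and $P_s(y)\ge C^{-1}s|y|^{-n-1}$ for $4s\le|y|\le\delta$.
\end{lemma}

\subsection{A H\"older estimate for integro-differential equations}

\begin{definition}\label{def:class}
For $M\ge1$, the class $\cL_M$ consists of the operators
\[
\ell(\psi,x)=c\,\psi(x)+b\cdot\nabla\psi(x)+\int_{\R^n}\delta_y\psi(x)K(y)\,dy
\]
such that $-M\le c\le0$,
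\[
\frac{\one_{B_\delta}(y)}{M|y|^{n+1}}\le K(y)\le\frac M{|y|^{n+1}},
\qquad
\Big|b-\int_{B_\delta\setminus B_r}yK(y)\,dy\Big|\le M\quad\text{for }0<r\le\delta .
\]
We write $\ell(\psi)=\ell(\psi,0)$ and $\cL_M(\psi)=\{\ell(\psi):\ell\in\cL_M\}$.
\end{definition}

For $\psi\in X_\rho$ the set $\cL_M(\psi)\subset\R$ is compact. Indeed, the triples $(c,b,|y|^{n+1}K)$ form a bounded weak-$*$ closed subset of $\R\times\R^n\times L^\infty$, and $\delta_y\psi(0)|y|^{-n-1}$ is integrable by the Dini condition.

The condition on $b$ lets us move the cutoff to any radius $r\in(0,\delta]$:
\begin{equation}\label{eq:scale}
|\ell(\psi)|\le|c\,\psi(0)|+M|\nabla\psi(0)|+M\int_{\R^n}\frac{|\psi(y)-\psi(0)-\one_{B_r}(y)\nabla\psi(0)\cdot y|}{|y|^{n+1}}\,dy .
\end{equation}
For $f\in\cK$, the quantity $|\delta_y(f-f_\ep)|$ is at most $2|y|\min\{\rho(|y|),\rho(\ep)\}$ when $|y|<\delta$, and at most $2m\ep$ otherwise. By \eqref{eq:scale} and dominated convergence,
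\begin{equation}\label{eq:mollify}
\ell(f-f_\ep)\to0\quad\text{as }\ep\to0,\ \text{uniformly in }\ell\in\cL_M\text{ and }f\in\cK .
\end{equation}

\begin{proposition}\label{prop:holder}
There are $C$ and $\beta\in(0,\frac12]$, depending only on $n,M,\delta$, with the following property. Let $0<\tau\le\delta/4$, and let $u$ be bounded and continuous on $\R^n\times[0,\tau]$, with $u(\cdot,t)\in X_\rho$. Suppose that at each $(x,t)$ with $t>0$ we have $\partial_tu(x,t)=\ell(u(\cdot,t),x)$ for some $\ell\in\cL_M$, which may depend on $(x,t)$. Then
\[
|u(x,\tau)-u(y,\tau)|\le C\|u\|_{L^\infty}\big(|x-y|/\tau\big)^\beta .
\]
\end{proposition}

\begin{proof}
Assume $|u|\le1$ and put $w=tu/\tau$. Then $|w|\le1$ and $w(\cdot,0)=0$. At each point with $t>0$,
\begin{equation}\label{eq:w}
|\partial_tw-\ell(w,x)|\le1/\tau+M\le C/\tau\quad\text{for some $\ell\in\cL_M$ with $c=0$}.
\end{equation}
Let $\chi(x)=(1+|x|^2)^{1/4}$. It is $\frac12$-H\"older with bounded first and second derivatives, so $|\ell(\chi,x)|\le C$ when $c=0$. Let $\varphi(h)=\Theta(|h|/\tau)^\beta$, with $\Theta\ge2$ and $\beta\le\frac12$ to be chosen. It suffices to show, for each $\ep\in(0,1)$, that
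\[
w(x,t)-w(y,t)-\varphi(x-y)-\ep\chi(x)\le0 .
\]
If this fails, the left side has a positive maximum at some $(x,y,t)$. There $t>0$ and $r:=|x-y|\in(0,\tau)$. Fix this $t$ and put $\mu=\varphi(x-y)$. By maximality, the functions
\[
\overline w(\xi)=w(x)+\varphi(\xi-y)-\mu+\ep\big(\chi(\xi)-\chi(x)\big),\qquad
\underline w(\xi)=w(y)-\varphi(\xi-x)+\mu
\]
touch $w$ from above at $x$ and from below at $y$, respectively. Let $\ell_1,\ell_2$ be the operators in \eqref{eq:w} at $x$ and $y$. Since $\partial_tw(x,t)\ge\partial_tw(y,t)$,
\begin{equation}\label{eq:twopoint}
\ell_1(\overline w-w,x)+\ell_2(w-\underline w,y)\le\ell_1(\overline w,x)-\ell_2(\underline w,y)+C/\tau .
\end{equation}

Each term on the left is the integral of a nonnegative function against a kernel. Keep only the part over $E=B_{3r}(x)\setminus B_{2r}(x)$. For $\xi\in E$, both $|\xi-x|$ and $|\xi-y|$ lie in $[r,4r)$, and $4r<\delta$. As the maximum is positive, $w(x)-w(y)-\ep\chi(x)>\mu$, so on $E$
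\[
\overline w-\underline w\ge\varphi(\xi-y)+\varphi(\xi-x)-\mu\ge\mu .
\]
The left side of \eqref{eq:twopoint} is therefore at least $M^{-1}(4r)^{-n-1}|E|\mu=\kappa\mu/r$, where $\kappa=\kappa(n,M)>0$.

For the right side, use \eqref{eq:scale} at radius $r$ and rescale. For a unit vector $e$, each of the two terms coming from $\varphi$ is bounded by
\[
\frac{M\mu}r\Big(\beta+\int_{\R^n}\frac{\big||e+h|^\beta-1-\beta\one_{B_1}(h)\,e\cdot h\big|}{|h|^{n+1}}\,dh\Big)\le C\beta\,\frac\mu r .
\]
Indeed, the numerator is at most $C\beta|h|^2$ in $B_{1/2}$, and elsewhere we use $||e+h|^\beta-1|\le\beta\,|\log|e+h||\,(1+|h|)^{1/2}$. The term coming from $\chi$ is at most $C\ep\le C/\tau$. Thus
\[
(\kappa-C_1\beta)\,\mu/r\le C_2/\tau ,
\]
with $C_1,C_2$ independent of $\beta,\Theta,\ep$. Since $r<\tau$, we have $\mu/r\ge\Theta/\tau$. The choices $\beta=\min\{\frac12,\frac\kappa{2C_1}\}$ and $\Theta=2+2C_2/\kappa$ give a contradiction.
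\end{proof}

\section{A Mean Value Property for $I^\pm$ and $H$}

\subsection{The analysis for one phase}\label{sec:I}
It is convenient to differentiate vertically. For $0<s<\delta/4$, set
\[
J_s(f)=\frac{U_f(0,f(0)-s)}s .
\]
We also write $X_0=(0,f(0))$ and $N_0=N(0)$.

\begin{proposition}\label{prop:J}
For $f\in\cK$ the limit $J(f)=\lim_{s\downarrow0}J_s(f)$ exists, $J(f)\asymp1$, and $\partial_\nu U_f(X_0)=|N_0|J(f)$. For a universal $M$,
\[
J(f)-J(g)\in\cL_M(f-g)\qquad\text{for all }f,g\in\cK .
\]
\end{proposition}

The proof uses two lemmas in which $f\in\cK$ is smooth. Write $U=U_f$ and $W=-\partial_zU$. On $\Gamma_f$ we have $\nabla U=WN$, and $W\asymp1$ by Lemma \ref{lem:boundary}. On $\{z=0\}$ we have $|\nabla U|=W\le1/\delta$, because $1-z/\delta\le U\le1$. By the maximum principle, $|\nabla U|\le C$ in $D_f$. Define
\[
K_s(y)=\frac1s\,W(y,f(y))P_s(y),\qquad c_s=-\frac1s\int_{\{z=0\}}W\,d\omega_s .
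\]
The function $K_s$ is integrable. Lemma \ref{lem:poisson} and the bound $\omega_s(\{z=0\})=U(Z(0,s))\le Cs$ give
\begin{equation}\label{eq:Ks}
-C\le c_s\le0,\qquad\frac{\one_{B_\delta\setminus B_{4s}}(y)}{C|y|^{n+1}}\le K_s(y)\le\frac C{|y|^{n+1}} .
\end{equation}

\begin{lemma}[Hadamard's formula]\label{lem:hadamard}
For smooth $f\in\cK$ and smooth $\psi$,
\[
\frac d{d\theta}\Big|_{\theta=0}J_s(f+\theta\psi)=c_s\psi(0)+\int_{\R^n}\big(\psi(y)-\psi(0)\big)K_s(y)\,dy .
\]
\end{lemma}

\begin{proof}
The substitution $z\mapsto z/(f+\theta\psi)(x)$ turns the problem for $U_{f+\theta\psi}$ into a Dirichlet problem on a fixed slab, with no zero order term and with coefficients depending smoothly on $\theta$. By Schauder theory its solution depends smoothly on $\theta$ in $C^{2,\alpha}$. Hence $\dot U=\partial_\theta U_{f+\theta\psi}|_{\theta=0}$ is bounded and harmonic in $D_f$, and continuous up to the boundary. Differentiating the boundary conditions gives $\dot U=\psi W$ on $\Gamma_f$ and $\dot U=0$ on $\{z=0\}$.

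By the chain rule, the derivative in the statement is $s^{-1}(\dot U-\psi(0)W)(Z(0,s))$. The bounded harmonic function $\dot U-\psi(0)W$ equals $(\psi-\psi(0))W$ on $\Gamma_f$ and $-\psi(0)W$ on $\{z=0\}$. Integrate these values against $\omega_s$.
\end{proof}

The size bounds \eqref{eq:Ks} alone would allow the first moment of $K_s$ to grow like $\log(1/s)$. Rotation invariance prevents this.

\begin{lemma}[Drift]\label{lem:drift}
For smooth $f\in\cK$ and $0<r\le\delta$, we have $\big|\int_{B_r}yK_s(y)\,dy\big|\le C$.
\end{lemma}

\begin{proof}
Fix a unit vector $e\in\R^n$, identified with $(e,0)\in\R^{n+1}$, and let
\[
R(X)=(e\cdot x)\,AN_0\cdot\nabla U(X)-\big(N_0\cdot(X-X_0)\big)\,Ae\cdot\nabla U(X).
\]
When $A$ is the identity, this is the derivative of $U$ along a rotation about $X_0$. It is harmonic for every $A$, since $\cA R=2D^2U(Ae,AN_0)-2D^2U(AN_0,Ae)=0$. Also $|R(X)|\le C|X-X_0|$. At $Y=(y,f(y))$ we have $\nabla U=WN(y)$, $|N(y)-N_0|\le\rho(|y|)$ and $|N_0\cdot(Y-X_0)|\le|y|\rho(|y|)$. Hence
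\begin{equation}\label{eq:R}
R(Y)=W(Y)\Big((AN_0\cdot N_0)\,e\cdot y+O\big(|y|\rho(|y|)\big)\Big).
\end{equation}

Let $V$ be the Poisson integral in $D_f$ of the data equal to $R$ on the top of $\cC_r(0)$ and to $0$ elsewhere. Then $|V|\le Cr$, and we claim that $|V(Z(0,s))|\le Cs$. This is clear if $s\ge r$. If $s<r$, note that $V-R$ is harmonic and bounded by $Cr$ in $\cC_r(0)$, and vanishes on its top. The claim then follows from Lemma \ref{lem:boundary}(i) and $|R(Z(0,s))|\le Cs$. On the other hand, \eqref{eq:R} and \eqref{eq:Ks} give
\[
\frac{V(Z(0,s))}s=(AN_0\cdot N_0)\int_{B_r}(e\cdot y)K_s(y)\,dy+O\Big(\int_0^\delta\frac{\rho(\sigma)}\sigma\,d\sigma\Big).
\]
Since $AN_0\cdot N_0\ge C^{-1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:J}]
For a smooth element of $\cK$, let $\ell_s$ be the operator with coefficients
\[
c=c_s,\qquad b=\int_{B_\delta}yK_s(y)\,dy,\qquad K(y)=K_s(y)+\one_{B_{4s}}(y)|y|^{-n-1}.
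\]
The added kernel is even, so $b-\int_{B_\delta\setminus B_r}yK\,dy=\int_{B_r}yK_s\,dy$. By \eqref{eq:Ks} and Lemma \ref{lem:drift}, $\ell_s\in\cL_M$ for a universal $M$. If $\psi$ is a difference of smooth elements of $\cK$, then $\ell_s(\psi)$ differs from the derivative in Lemma \ref{lem:hadamard} by at most
\[
\int_{B_{4s}}\frac{|\delta_y\psi(0)|}{|y|^{n+1}}\,dy\le E(s):=C\int_0^{4s}\frac{\rho(\sigma)}\sigma\,d\sigma .
\]
For smooth $f,g\in\cK$, the mean value theorem on the segment from $g$ to $f$ therefore gives
\begin{equation}\label{eq:approx}
\dist\big(J_s(f)-J_s(g),\ \cL_M(f-g)\big)\le E(s).
\end{equation}
For any $f\in\cK$, Lemma \ref{lem:boundary} and the maximum principle give $|U_f-U_{f_\ep}|\le C\ep$ in $D_f\cap D_{f_\ep}$. So $J_s(f_\ep)\to J_s(f)$ for fixed $s$. Together with \eqref{eq:mollify}, this extends \eqref{eq:approx} to all $f,g\in\cK$.

Now let $s\to0$, so that $E(s)\to0$. Since $J_s(f_\ep)$ converges for each $\ep$, \eqref{eq:approx} with $g=f_\ep$ and \eqref{eq:mollify} show that $J_s(f)$ is Cauchy. Thus $J(f)$ exists, and $J(f)\asymp1$ by Lemma \ref{lem:boundary}. As $\cL_M(f-g)$ is compact, \eqref{eq:approx} yields $J(f)-J(g)\in\cL_M(f-g)$.

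Finally, by Lemma \ref{lem:boundary}, every subsequential limit of $U_f(X_0+rX)/r$ as $r\to0$ is harmonic in $\{N_0\cdot X>0\}$ and lies between $0$ and $CN_0\cdot X$. By reflection and Liouville's theorem it is a multiple of $N_0\cdot X$. Evaluation at $X=(0,-1)$ shows that the multiple is $J(f)$. Evaluation at $X=\nu$ then gives $\partial_\nu U_f(X_0)=|N_0|J(f)$.
\end{proof}

\subsection{The analysis for $H$}

\begin{corollary}\label{cor:H}
We have $|H|\le C$ on $\cK$. There is a universal $M$ such that, for all $f,g\in\cK$ and $x\in\R^n$, some $\ell\in\cL_M$ satisfies
\[
H(f,x)-H(g,x)=\ell(f-g,x).
\]
\end{corollary}

\begin{proof}
By translation invariance, take $x=0$. The map $z\mapsto L-z$ takes the negative phase to $D_{L-f}$, and takes $A_2$ to $SA_2S$, where $S=\operatorname{diag}(1,\dots,1,-1)$. Let $J^+$ and $J^-$ be the functionals of Proposition \ref{prop:J} for $A=\mathrm{Id}$ and $A=SA_2S$. With $\langle p\rangle=\sqrt{1+|p|^2}$,
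\[
H(f,0)=\Phi\big(\nabla f(0),J^+(f),J^-(L-f)\big),\qquad\Phi(p,a,b)=\langle p\rangle\,G\big(\langle p\rangle a,\langle p\rangle b\big).
\]
The function $\Phi$ is bounded and Lipschitz for $|p|\le m$ and $a,b\asymp1$. Changing one argument at a time and using \eqref{eq:G}, we get
\[
H(f,0)-H(g,0)=q\cdot\nabla(f-g)(0)+\alpha^+\big(J^+(f)-J^+(g)\big)+\alpha^-\big(J^-(L-g)-J^-(L-f)\big),
\]
where $|q|\le C$, $\lambda\le\alpha^+\le C$ and $0\le\alpha^-\le C$. By Proposition \ref{prop:J}, the last two differences equal $\ell^+(f-g)$ and $\ell^-(f-g)$ for some $\ell^\pm\in\cL_M$. After a universal increase of $M$, the operator $q\cdot\nabla+\alpha^+\ell^++\alpha^-\ell^-$ belongs to $\cL_M$.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

By Corollary \ref{cor:H}, for all $f,g\in\cK$,
\[
H(f,0)\le\max_{\ell\in\cL_M}\big(H(g,0)+\ell(f-g)\big),
\]
with equality when $g=f$. Applying this to $f(x+\cdot)$ gives
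\[
H(f,x)=\min_{g\in\cK}\ \max_{\ell\in\cL_M}\big(H(g,0)-\ell(g)+\ell(f,x)\big).
\]
This is part (i), with $i=g$, $j=\ell$ and $a^{ij}=H(g,0)-\ell(g)$. Part (ii) is the definition of $\cL_M$. \qed

\section{Proof of Theorem \ref{thm:regularity}}\label{sec:regularity}

Let $\tau=\min\{T/2,\delta/4\}$. For $h\ne0$, the difference quotient
\[
u(x,t)=\frac{f(x+h,t)-f(x,t)}{|h|}
\]
is bounded by $m$. By Corollary \ref{cor:H} and translation invariance, it satisfies the hypotheses of Proposition \ref{prop:holder} on $[t-\tau,t]$ for each $t\in[T/2,T]$. Letting $h\to0$ along each direction, we obtain
\begin{equation}\label{eq:space}
[\nabla f(\cdot,t)]_{C^\beta}\le C\tau^{-\beta}\qquad\text{for }T/2\le t\le T .
\end{equation}

The rest is interpolation. Since $|H|\le C$, the function $f$ is Lipschitz in $(x,t)$ with a universal constant. Take two points of $\R^n\times[T/2,T]$ with $0<d:=|x-x'|+|t-t'|\le\tau$, and put
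\[
\psi=f(x+\cdot,t)-f(x'+\cdot,t'),\qquad r=\sqrt{d\tau}\le\delta .
\]
Then $|\psi|\le Cd$, and \eqref{eq:space} gives
\[
|\psi(y)-\psi(0)-\nabla\psi(0)\cdot y|\le C\tau^{-\beta}|y|^{1+\beta}.
\]
Taking $|y|=r$ bounds $|\nabla\psi(0)|$. Then \eqref{eq:scale} gives, for every $\ell\in\cL_M$,
\[
|\nabla\psi(0)|+|\ell(\psi)|\le C\big(d/r+(r/\tau)^\beta\big)\le C(d/\tau)^{\beta/2}.
\]
By Corollary \ref{cor:H}, $\partial_tf(x,t)-\partial_tf(x',t')=\ell(\psi)$ for one such $\ell$. Hence, with $\gamma=\beta/2$,
\[
|\nabla f(x,t)-\nabla f(x',t')|+|\partial_tf(x,t)-\partial_tf(x',t')|\le C(d/\tau)^\gamma .
\]
This also holds for $d>\tau$, because $\nabla f$ and $\partial_tf$ are bounded. Therefore
\[
\|f\|_{C^{1,\gamma}(\R^n\times[T/2,T])}\le C(1+T^{-\gamma})\le\frac{2C(1+T)}{T^\gamma}.
\]
The theorem follows, since $\|f(\cdot,0)\|_{C^{0,1}}\ge\|f(\cdot,0)\|_{L^\infty}\ge\delta$. \qed

\section{Commentary}

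The two complements in this section are not used above.

\subsection{Dependence on the initial slope}
The bound \eqref{eq:space} is in fact linear in $\|\nabla f(\cdot,0)\|_{L^\infty}$. Let $u$ be as in Section \ref{sec:regularity}, and $\chi$ as in the proof of Proposition \ref{prop:holder}. At a positive maximum of $\pm u-\|u(\cdot,0)\|_{L^\infty}-\ep(\chi(x)+C't)$, the sign condition $c\le0$ would give $\ep C'\le\pm\partial_tu\le C\ep$. This is false for large $C'$. So $|u|\le\|\nabla f(\cdot,0)\|_{L^\infty}$, and Proposition \ref{prop:holder} gives
\[
[\nabla f(\cdot,t)]_{C^\beta}\le C\tau^{-\beta}\|\nabla f(\cdot,0)\|_{L^\infty}\qquad\text{for }T/2\le t\le T.
\]

\subsection{Viscosity solutions}\label{sec:viscosity}
Let $f$ be uniformly continuous, with $f(\cdot,t)\in\cK$ for all $t$. Suppose that it is a viscosity solution in the following sense. Whenever a smooth $\phi$, with values in a compact subset of $(0,L)$, touches $f$ from above on a slab $\R^n\times[t_0,t_1]$ at a time $t>t_0$, we have $\partial_t\phi\le H(\phi)$ at the contact point. The reverse inequality holds for contact from below. We show that $f$ satisfies \eqref{eq:flow} pointwise, so that Theorem \ref{thm:regularity} applies to it.

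Use Corollary \ref{cor:H}, \eqref{eq:scale} and \eqref{eq:mollify} for the class $\cK(\delta/2,L,m+1,\rho(s)+s)$. They show that
\begin{equation}\label{eq:stable}
\|H(g_\ep+\psi)-H(g)\|_{L^\infty}\to0\quad\text{as }\ep+\|\psi\|_{C^2}\to0,\ \text{uniformly in }g\in\cK ,
\end{equation}
and that $H(f_\ep(\cdot,t),x)$ is uniformly continuous in $(x,t)$. Hence $H(f(\cdot,t),x)$ is uniformly continuous too.

Fix $t_0<T$ and $\kappa>0$, let $g=f(\cdot,t_0)$, and choose a smooth $k(x)$ with $\kappa\le k-H(g)\le2\kappa$. Put $w=f-g_\ep-(t-t_0)k$ on $\R^n\times[t_0,t_1]$, and suppose that $\sup w>\sup w(\cdot,t_0)$. Add an arbitrarily small bump $\zeta(x)$ centered at a near maximum of $w$, so that $w+\zeta$ attains its maximum $\sigma$ at a time $t>t_0$. Then $\phi=g_\ep+(t-t_0)k+\sigma-\zeta$ touches $f$ from above, and $k\le H(\phi)$ at the contact point. If $\ep$, $t_1-t_0$ and $\zeta$ are small, then so is $\sigma$, and this contradicts \eqref{eq:stable}. Letting $\ep\to0$, we get $f\le g+(t-t_0)(H(g)+2\kappa)$ for small $t-t_0\geq0$. The lower bound is symmetric. So the right time derivative of $f$ is the continuous function $H(f)$, which proves the claim.

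\appendix

\section{Proofs of the Boundary Estimates}

The barriers are functions of a regularized distance, following Lieberman \cite{Lie}.

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
For $d\ge0$, put
\[
F(y,d)=\int f(y-d\xi)\,\eta(\xi)\,d\xi-(m+1)d .
\]
Then $F(y,0)=f(y)$, $|\nabla_yF|\le m$ and $-2m-1\le\partial_dF\le-1$. Each second derivative of $F$ has the form $d^{-1}\int\nabla f(y-d\xi)\cdot\zeta(\xi)\,d\xi$, with $\zeta$ smooth, supported in $B_1$, and of mean zero. Thus $|D^2F|\le C\rho(d)/d$. Define $d=d(y,z)$ on $D_f$ by $z=F(y,d)$, and write $s=f(y)-z$. Implicit differentiation gives $d\asymp s$, $|\nabla d|\asymp1$ and
\[
|\cA d|\le C_0\,\frac{\rho(d)}d\,A\nabla d\cdot\nabla d .
\]
By the chain rule, the functions
\[
v_\pm=\int_0^d\exp\Big(\pm C_0\int_0^t\frac{\rho(\sigma)}\sigma\,d\sigma\Big)dt
\]
satisfy $\cA v_+\ge0\ge\cA v_-$. By the Dini condition, $v_\pm\asymp s$. The maximum principle gives $C^{-1}v_+\le U_f\le Cv_-$, which is the first assertion.

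To localize, note that $\cA(v_+^2)\ge2A\nabla v_+\cdot\nabla v_+\ge C^{-1}$. So for a universal $C_1$, the function $q=|y-x|^2-C_1v_+^2$ satisfies
\[
\cA q\le0,\qquad|y-x|^2-Cs^2\le q\le|y-x|^2 .
\]

(i) For a large universal $C_2$, the supersolution $C_2v_-/r+q/r^2$ is at least $s/r+|y-x|^2/r^2$ in $\cC_r(x)$. It is thus nonnegative on the top and at least $1$ on the rest of the boundary. On the axis $y=x$ it is at most $Cs/r$. Compare it with $\pm u/\sup|u|$.

(ii) For $s\le r$, the subsolution $v_+/r-q/r^2$ is at most $C_3s/r-|y-x|^2/r^2$, with $C_3\ge1$ universal. Consider the region $\{|y-x|<r,\ 0<s<r/C_3\}$. The subsolution is at most $1$ on its bottom and at most $0$ on the rest of its boundary. On the axis it is at least $s/(Cr)$. By Harnack's inequality, $u\ge C^{-1}u(Z(x,r))$ on the bottom, so comparison proves (ii) for $s<r/C_3$. Harnack's inequality alone covers $r/C_3\le s\le r$.
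\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poisson}]
Let $\cG$ be the Green's function of $D_f$. The Poisson kernel is its conormal derivative, so
\[
P_s(y)=\big(AN(y)\cdot N(y)\big)\lim_{\sigma\downarrow0}\frac{\cG(Z(0,s),Z(y,\sigma))}\sigma .
\]
Put $r=\frac14\min\{|y|,\delta\}$ and let $\sigma<r$. Comparison with the explicit Green's function of $\{z>0\}$ gives
\[
\cG(X,Y)\le C\min\big\{|X-Y|^{1-n},\ L^2|X-Y|^{-n-1}\big\}.
\]
This is at most $Cr^2|y|^{-n-1}$ when $X$ lies over $B_r(0)$ and $Y$ lies over $B_r(y)$. Apply Lemma \ref{lem:boundary}(i) in $X$, unless $s\ge r$, and then in $Y$. In both cases,
\[
\cG(Z(0,s),Z(y,\sigma))\le C\,\frac sr\,\frac\sigma r\,r^2|y|^{-n-1},
\]
which proves the upper bound.

Now let $4s\le|y|\le\delta$, so that $s\le r=|y|/4$. The curve $Z(\theta y,r)$, $0\le\theta\le1$, has length at most $Cr$ and stays at distance at least $r/C$ from $\partial D_f$. Comparison with the Green's function of a small ellipsoid centered at $Z(y,r)$ gives $\cG(\cdot,Z(y,r))\ge C^{-1}r^{1-n}$ on a ball of radius comparable to $r$ about that point. A Harnack chain along the curve, from $Z(0,r)$ to this ball, gives $\cG(Z(0,r),Z(y,r))\ge C^{-1}r^{1-n}$. The sets $\cC_{2r}(0)$ and $\cC_{2r}(y)$ are disjoint, so Lemma \ref{lem:boundary}(ii) applies in each variable and gives
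\[
\cG(Z(0,s),Z(y,\sigma))\ge C^{-1}\,\frac sr\,\frac\sigma r\,r^{1-n}.
\]
This proves the lower bound.
\end{proof}

\end{document}
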